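# Localization of random flat bands without a gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random molecular orbital (MO) models keep a macroscopically degenerate flat band in the presence of disorder. We prove that the projection onto this flat band decays exponentially, for every periodic finite-range arrangement of MOs with independent, continuously distributed coefficients. This holds in all dimensions and at all disorder strengths, and it includes the zero modes of bipartite random hopping models. No spectral gap is needed, and on the Kagome and Pyrochlore lattices there is none. For the $d$-dimensional hyper-Pyrochlore lattice with weak real disorder of variance $\sigma^2$, we prove matching bounds which determine the localization length as $(1+O(\sigma^{1/3}))/(\sigma\sqrt{d-1})$ atomic spacings.

*Keywords:* flat bands, molecular orbitals, localization length, Kagome, Pyrochlore

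## 1. Introduction

The eigenstates of a flat band can be recombined freely, so that its spatial structure is carried by the projection onto the whole band. When the flat band touches a dispersive band, as on the clean Kagome and Pyrochlore lattices, this projection has a power-law tail [1]. Generic disorder destroys the degeneracy. Hatsugai [2] used the molecular orbital representation [3] to introduce random models in which it survives. His numerical results for the sawtooth and Kagome lattices suggest that the projection is then short-ranged.

For the Kagome lattice, Bilitewski and Moessner [4] had studied the same model earlier. They constructed compact zero modes, extrapolated finite-size spectra to a gap quadratic in the disorder strength, and inferred exponential decay from that gap. A gap was also reported numerically for random $U(1)$ coefficients [5]. As shown in Sec. 3.2, rare regions close both gaps in the thermodynamic limit, so the decay requires another argument.

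The closest rigorous result that we know concerns cycle-rooted spanning forests. For $U(1)$ coefficients on a line graph, the projection complementary to the flat band is the correlation kernel of such a forest [6]. Constantin [7] proved exponential decay of forest correlations for cycle weights at most one, under a non-degeneracy assumption. That work does not treat general MOs or identify the decay length.

Here we prove exponential decay for the whole class of random MO models (Theorem 1). We then determine the weak-disorder localization length, including its prefactor, for the hyper-Pyrochlore, checkerboard and Lieb lattices (Theorem 2). The two halves of the latter proof are given in the appendices.

## 2. Molecular orbital representation and decay of the projection

Consider a periodic arrangement of atoms $i$ and MOs $x$ in $d\ge1$ dimensions, with finitely many of each per unit cell. Each MO contains finitely many atoms. We work on a torus of $L^d$ cells, with $L$ large and Euclidean distance $|i-j|$.

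The $M$ MOs are the columns of an $N\times M$ matrix $\Psi$, where $N$ is the number of atoms. We set $\Psi_{ix}=0$ unless $x$ contains $i$. The remaining coefficients are independent real or complex random variables, whose laws are periodic and have no point masses. No moment condition is imposed.

The Hamiltonian and the overlap matrix are
$$
H=\Psi h\Psi^\dagger,\qquad \mathcal O=\Psi^\dagger\Psi .
$$
The zero mode space is $\ker\Psi^\dagger$ if $h>0$, or if $h$ and $\mathcal O$ are invertible. Let $\mathcal P_0$ be the orthogonal projection onto $\ker\Psi^\dagger$, and put
$$
\mathcal P_1=1-\mathcal P_0,\qquad C_{ij}=\langle i|\mathcal P_0|j\rangle .
$$
When $\mathcal O$ is invertible, $\mathcal P_1=\Psi\mathcal O^{-1}\Psi^\dagger$.

A *type* is a translation class of atoms or of MOs. For a set $S$ of atoms, let $\mathcal N(S)$ be the set of MOs containing some atom of $S$, and define the surplus $s(S)=|S|-|\mathcal N(S)|$. For a set $\mathsf T$ of atom types, define $\mathcal N(\mathsf T)$ and $s(\mathsf T)$ in the same way, counting types. Put $\nu=\max_{\mathsf T}s(\mathsf T)\ge0$.

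**Theorem 1.** *Almost surely $\dim\ker\Psi^\dagger=\nu L^d$. There is $\gamma>0$ such that, for all large $L$ and all $i,j$,*
$$
\mathbb E|C_{ij}|\le 4e^{-\gamma|i-j|}.
$$

The proof has three ingredients. The amplitude of each MO can be read off locally. Local bounds then permit an exponential weight that is constant wherever they fail. Finally, such places are too rare to stop the weight from growing. Throughout, $K$ and $c$ are positive constants, independent of $L$, which may change from line to line.

### Local dual orbitals

We use Hall's theorem in its defect form [8]: one side of a finite bipartite graph can be matched into the other, leaving at most $\max_S s(S)$ vertices unmatched. We also use that a square block of $\Psi$ with a perfect matching is almost surely invertible. Indeed, its determinant is a non-zero polynomial in independent variables without point masses.

We first discard the atoms that carry no zero mode. This is the Dulmage–Mendelsohn reduction [8], which was applied to zero modes of diluted lattices in Ref. [9].

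Let $\mathsf A$ be an inclusion-minimal set of types with $s(\mathsf A)=\nu$. For $\mathsf T$ disjoint from $\mathsf A$, the inequality $s(\mathsf A\cup\mathsf T)\le\nu$ gives $|\mathcal N(\mathsf T)\setminus\mathcal N(\mathsf A)|\ge|\mathsf T|$. Hence the types outside $\mathsf A$ can be matched to MO types outside $\mathcal N(\mathsf A)$. Repeating this matching periodically gives an invertible block of $\Psi$. Its MOs contain no atoms with type in $\mathsf A$, so every zero mode vanishes on all atoms with type outside $\mathsf A$.

We may therefore keep only the types $\mathsf A$ and $\mathcal N(\mathsf A)$. If $\nu=0$, then $\mathcal P_0=0$ and there is nothing to prove. Otherwise
$$
s(\mathsf T)\le\nu-1\quad\text{for every }\mathsf T\subsetneq\mathsf A. \tag{1}
$$

**Lemma 1.** *After this reduction, each MO $x$ almost surely has a dual orbital $v_x$ with $\Psi^\dagger v_x=1_x$, the unit vector at $x$. The support of $v_x$, and the coefficients on which it depends, lie within a fixed distance of $x$. The law of $\|v_x\|$ depends only on the type of $x$.*

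*Proof.* In the infinite lattice, take a box of $n^d$ cells. Let $S$ maximize the surplus among sets of atoms in the box. Comparison with the full box gives $s(S)\ge\nu n^d-O(n^{d-1})$.

Suppose that $S$ misses an atom type. By (1), all but at most $\nu-1$ of its types can be matched to distinct MO types. Periodic repetition gives $s(S)\le(\nu-1)n^d$, which is impossible for large $n$. Fix such an $n$. Then $S$ contains every atom type, and $\mathcal N(S)$ contains every MO type.

For $U\subset\mathcal N(S)$, let $S_U$ be the atoms of $S$ that belong to some MO in $U$. Since
$$
s(S\setminus S_U)\ge s(S)+|U|-|S_U|,
$$
maximality gives $|S_U|\ge|U|$. So $\mathcal N(S)$ can be matched onto a subset $S'\subset S$, and the corresponding block of $\Psi$ is invertible.

For $x\in\mathcal N(S)$, use this block to solve $\Psi^\dagger v_x=1_x$ on $\mathcal N(S)$, with $v_x$ supported on $S'$. The remaining equations hold because no other MO meets $S$. Translations supply all other $x$, and the construction fits into any large torus. ∎

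Thus, for every vector $f$ on the MOs,
$$
f_x=\langle v_x,\Psi f\rangle . \tag{2}
$$
In particular the reduced $\Psi$ is injective, which gives the degeneracy $\nu L^d$. The norms $\|v_x\|$ are in general unbounded, so (2) does not imply a gap.

### Exponential weights

The next estimate is a version of the Combes–Thomas argument [10] which involves no spectral gap. For a real function $w$ on atoms and MOs, define
$$
\Psi^{\rm c}_{ix}=\Psi_{ix}\cosh(w_i-w_x),\qquad \Psi^{\rm s}_{ix}=\Psi_{ix}\sinh(w_i-w_x).
$$

**Lemma 2.** *If $\|\Psi^{\rm s}f\|\le\theta\|\Psi^{\rm c}f\|$ for all $f$, where $\theta<1$, then*
$$
|C_{ij}|\le\frac{1+\theta}{1-\theta}\,e^{-(w_i-w_j)} .
$$

*Proof.* Put $\Psi^\pm=\Psi^{\rm c}\pm\Psi^{\rm s}=e^{\pm w}\Psi e^{\mp w}$. Given $\varphi$, choose $f$ with $e^w\mathcal P_1e^{-w}\varphi=\Psi^+f$. Since $\mathcal P_1\Psi=\Psi$,
$$
\langle\Psi^-f,\Psi^+f\rangle=\langle\Psi e^wf,\mathcal P_1e^{-w}\varphi\rangle=\langle\Psi^-f,\varphi\rangle .
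$$
The real part of the left side is $\|\Psi^{\rm c}f\|^2-\|\Psi^{\rm s}f\|^2$. Hence
$$
(1-\theta^2)\|\Psi^{\rm c}f\|^2\le(1+\theta)\|\Psi^{\rm c}f\|\,\|\varphi\| .
$$
Together with $\|\Psi^+f\|\le(1+\theta)\|\Psi^{\rm c}f\|$, this gives $\|e^w\mathcal P_1e^{-w}\|\le(1+\theta)/(1-\theta)$. The claim follows for $i\ne j$, and it is trivial for $i=j$. ∎

Our weights are built from a distance in which bad regions are crossed at no cost. Let $Z$ be a finite family of points on the torus, some of which are randomly declared bad. Surround each bad point by a closed ball of radius $R$. Define
$$
\rho(r,r')=\min\sum_{l=0}^{k}\operatorname{dist}(B_l,B_{l+1}),\qquad B_0=\{r\},\quad B_{k+1}=\{r'\},
$$
where the minimum runs over $k\ge0$ and bad balls $B_1,\dots,B_k$. The function $\rho(r,\cdot)$ is 1-Lipschitz and is constant on each bad ball.

**Lemma 3.** *Suppose that any $k$ distinct members of $Z$ are all bad with probability at most $p^k$. For $\lambda>\lambda'>0$, put $\Sigma=\sup_r\sum_{\zeta\in Z}e^{-(\lambda-\lambda')|r-\zeta|}$. If $p\,e^{2\lambda R}\Sigma\le1/2$, then*
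$$
\mathbb E\,e^{-\lambda\rho(r,r')}\le2e^{-\lambda'|r-r'|}.
$$

*Proof.* A minimizing chain may be taken without repetitions. A chain with centers $\zeta_1,\dots,\zeta_k$ costs at least $\sum_{l=0}^k|\zeta_l-\zeta_{l+1}|-2Rk$, where $\zeta_0=r$ and $\zeta_{k+1}=r'$. Sum over all such chains and use the triangle inequality to extract the factor $e^{-\lambda'|r-r'|}$. What remains is at most $\sum_{k\ge0}(pe^{2\lambda R}\Sigma)^k\le2$. ∎

In our applications, each bad event has probability at most $p_0$ and shares coefficients with at most $m-1$ others. Any $k$ of the events then include $k/m$ independent ones, so we may take $p=p_0^{1/m}$.

### Proof of Theorem 1

Let $Z$ be the family of MOs, and let $R$ bound the distance from an MO to its atoms. Call $x$ good if $\|v_x\|\le\Lambda$ and $\max_i|\Psi_{ix}|\le\Lambda$, and bad otherwise. The probability of being bad tends to zero as $\Lambda\to\infty$, while $m$ stays fixed. Choose $\Lambda\ge1$ so that Lemma 3 applies with $\lambda=2$ and $\lambda'=1$.

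The supports of the $v_x$ have bounded overlap, so (2) gives
$$
\sum_{x\ \rm good}|f_x|^2\le K\Lambda^2\|\Psi f\|^2 .
$$
Take $w=t\rho(j,\cdot)$ with $0<t\le1$. The columns of $\Psi^{\rm s}$ and $\Psi^{\rm c}-\Psi$ at bad MOs vanish, and their other entries are at most $Kt\Lambda$ in modulus. Therefore
$$
\|\Psi^{\rm s}f\|+\|(\Psi^{\rm c}-\Psi)f\|\le Kt\Lambda^2\|\Psi f\| .
$$
Choose $t=c/\Lambda^2$ so that the right side is at most $\|\Psi f\|/4$. Lemma 2 applies with $\theta=1/3$ and gives $|C_{ij}|\le2e^{-t\rho(j,i)}$. By Jensen's inequality and Lemma 3,
$$
\mathbb E|C_{ij}|\le2\big(2e^{-|i-j|}\big)^{t/2}\le4e^{-t|i-j|/2}.\qquad∎
$$

## 3. Examples

### 3.1 Sawtooth lattice in 1D

Each MO contains two base atoms and one apex atom, and $\nu=1$. The apex atom belongs to no other MO. The dual orbital is therefore the apex state divided by the complex conjugate of its coefficient. Theorem 1 proves the exponential decay observed in Ref. [2] for every variance, even though Gaussian coefficients come arbitrarily close to zero.

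### 3.2 Hyper-Pyrochlore lattice in $d$ dimensions

Let $d\ge2$. The MOs sit on the vertices of the $d$-dimensional diamond lattice, with coordination number $z=d+1$, and the atoms sit at the midpoints of its bonds. The cases $d=2$ and $d=3$ are the Kagome and Pyrochlore lattices.

We treat at the same time the corresponding model on the hypercubic lattice, with $z=2d$ and a unit cell of $2^d$ vertices. For $d=2$ this is the checkerboard lattice. In both families we take bonds of unit length. The bond vectors $E$ at each vertex satisfy
$$
\sum_E E=0,\qquad\sum_E(E\cdot\mathbf k)^2=\frac zd|\mathbf k|^2\quad(\mathbf k\in\mathbb R^d). \tag{3}
$$

Both graphs are bipartite. Denote the ends of the bond $i$ by $i^+$ and $i^-$, according to their sublattice. Reversing the sign of the MOs on one sublattice leaves $\mathcal P_0$ unchanged and gives
$$
(\Psi f)_i=\xi_if_{i^+}-\eta_if_{i^-}.
$$
We write $(\nabla f)_i=f_{i^+}-f_{i^-}$. The bonds of a cycle meet exactly as many MOs as there are bonds, and they are perfectly matched to them. Hence $v_x$ can be supported on one hexagon or square through $x$, and $\mathcal O>0$ almost surely.

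**Absence of a gap.** Let $h=I_M$ and let the coefficients be identically distributed. The non-zero energies are the eigenvalues of $\mathcal O$, and the standard rare-region argument of Lifshitz applies to them.

Fix $n$ and a point $\xi_0$ in the support of the distribution. With probability tending to one as $L\to\infty$, all coefficients around some box of side $n$ lie within $1/n$ of $\xi_0$. A slowly varying $f$ supported in that box satisfies
$$
\|\Psi f\|\le|\xi_0|\,\|\nabla f\|+\frac Kn\|f\|\le\frac{K'}n\|f\| .
$$
Since $n$ is arbitrary, the lowest non-zero energy tends to zero in probability. This covers the box distribution of Ref. [4] and, after a change of atomic phases, the $U(1)$ models of Ref. [5]. By Theorem 1, the projection still decays exponentially.

**Localization length.** Now let
$$
\xi_i=1+\sigma X_i,\qquad\eta_i=1+\sigma Y_i,
$$
where the $X_i,Y_i$ are independent, identically distributed real variables of mean 0 and variance 1. We assume that they are either Gaussian, as in Ref. [2], or bounded with a bounded density, as in Ref. [4]. For $q>0$, define the decay rate
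$$
\gamma_q=\sup\Big\{t:\ \limsup_{L\to\infty}\,\max_{i,j}\,e^{qt|i-j|}\,\mathbb E|C_{ij}|^q<\infty\Big\}.
$$

**Theorem 2.** *For every $d\ge2$ and $q>0$, as $\sigma\to0$,*
$$
\gamma_q=\kappa\,\big(1+O(\sigma^{1/3})\big),\qquad\kappa=\sigma\sqrt{\frac{2d(z-2)}z}.
$$

The lower bound on $\gamma_q$ is proved in Appendix A and the upper bound in Appendix B.

The nearest-neighbor distance between atoms is $a_0=\sqrt{(d+1)/(2d)}$ for the hyper-Pyrochlore lattice, and $a_0=1/\sqrt2$ for the hypercubic family. In both cases the localization length is
$$
\ell_{\rm loc}=\frac1{\gamma_q}=\frac{a_0}{\sigma\sqrt{d-1}}\big(1+O(\sigma^{1/3})\big).
$$
To leading order it is $a_0/\sigma$ on the Kagome lattice and $a_0/(\sqrt2\,\sigma)$ on the Pyrochlore lattice, for all moments $q$.

The value of $\kappa$ has a simple heuristic meaning. Write
$$
\Psi=\nabla+\sigma W,\qquad (Wf)_i=X_if_{i^+}-Y_if_{i^-},\qquad a=W1=X-Y .
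$$
The gradient part of the random field $a$ can be absorbed by deforming $f$. The other $N-M$ components cannot, and they cost $2\sigma^2(N-M)/M=\sigma^2(z-2)$ per MO. By (3), the clean dispersion near the touching point is $(z/2d)|\mathbf k|^2$. The sum of the two terms vanishes at $|\mathbf k|^2=-\kappa^2$.

### 3.3 Bipartite lattice

Consider a periodic finite-range bipartite lattice with independent, continuously distributed hoppings,
$$
H_C=\begin{pmatrix}0&D\\D^\dagger&0\end{pmatrix},\qquad\ker H_C=\ker D^\dagger\oplus\ker D .
$$
Apply Theorem 1 to $\Psi=D$ and to $\Psi=D^\dagger$. It follows that the zero mode projection of every such model decays exponentially. This includes all flat bands produced by a sublattice imbalance in the unit cell, such as those of the Lieb and dice lattices.

For the Lieb lattice with hoppings $1+\sigma X$, the matrix $D$ is the hypercubic $\Psi$ of Sec. 3.2, up to the sign convention. Theorem 2 gives a localization length asymptotic to $1/(\sigma\sqrt{2(d-1)})$ lattice constants.

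## 4. Discussion

With independent continuous coefficients, the flat band projection of a periodic random MO model is never critical. On the lattices of Sec. 3.2, the power-law tail of the clean system is cut off at a length that diverges with exponent one in every dimension $d\ge2$. Independence matters: for the correlated choice $\xi_i=\eta_i$, dual orbitals do not exist and the band touching persists [4].

Theorem 2 resembles the square-root law for the decay rate of the Green function in a weak non-negative random potential [11]. There the mass term is present at first order and has a definite sign. Here it arises at second order, from the non-gradient part of the disorder, and the off-diagonal elements of $\mathcal O$ can have either sign.

We have determined the prefactor only for real coefficients, because Appendix B uses a positivity argument. For $U(1)$ coefficients Theorem 1 applies, but the sharp constant is left open. The results concern the projection $\mathcal P_0$, and make no statement about states at non-zero energy.

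## Appendix A. Lower bound on the decay rate

In both appendices $\sigma$ is small and $\delta=\sigma^{1/3}$. The constants $K,c$ do not depend on $\sigma$. The symbol $O(\sigma^\infty)$ denotes a quantity smaller than every power of $\sigma$, uniformly in $L$. In this appendix we also set
$$
n=\lfloor\sigma^{-1/2}\rfloor,\qquad\beta=\sigma^{-1/12},\qquad\text{so that}\quad\sigma n\beta^2\le\delta .
$$

**Good boxes.** Let $Q$ be a box of $n^d$ cells, with vertex set $V_Q$ and internal bonds $A_Q$. This graph is connected. Let $\Pi$ be the projection in $\ell^2(A_Q)$ onto the orthogonal complement of the gradients. Its rank is
$$
r_Q=|A_Q|-|V_Q|+1=\tfrac12(z-2)|V_Q|\,\big(1+O(1/n)\big).
$$
Call $Q$ good if $|X_i|,|Y_i|\le\beta$ on all bonds touching $V_Q$, and
$$
\|\Pi a\|^2\ge(1-\delta)(z-2)|V_Q| .
$$

The entries of $a$ are independent, centered and sub-Gaussian, with variance 2. For such a vector the Hanson–Wright inequality [12] gives
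$$
\mathbb P\big(\big|\|\Pi a\|^2-2r_Q\big|>\epsilon r_Q\big)\le2e^{-c\epsilon^2r_Q},\qquad0<\epsilon\le1 .
$$
Since $1/n\ll\delta$ and $\delta^2n^d\ge c\sigma^{-1/3}$, a box is bad with probability $O(\sigma^\infty)$.

**Energy in a good box.** In this step all norms are taken on $Q$. Write $f=\bar f+g$, where $\bar f$ is constant and $g$ has mean zero. Then
$$
\Psi f=F+\sigma Wg,\qquad F=\nabla g+\sigma\bar fa .
$$
Applying $\Pi$ gives $\sigma|\bar f|\,\|\Pi a\|\le\|F\|$. In a good box $\|a\|\le K\beta\|\Pi a\|$, so
$$
\|\nabla g\|\le\|F\|+\sigma|\bar f|\,\|a\|\le K\beta\|F\| .
$$
The Poincaré inequality for the box gives $\|g\|\le Kn\|\nabla g\|\le Kn\beta\|F\|$. Consequently
$$
\|\sigma Wg\|\le K\delta\|F\|,\qquad
\sigma\|f\|\le\sigma|\bar f|\,|V_Q|^{1/2}+\sigma\|g\|\le\frac{1+K\delta}{\sqrt{z-2}}\|F\| .
$$
Thus $\|\Psi f\|^2\ge(1-K\delta)\sigma^2(z-2)\|f\|^2$ on $Q$.

Now sum over all good translates of $Q$. Each vertex lies in exactly $n^d$ translates, and each bond in at most $n^d$. If $V_*$ is the set of vertices that lie in no bad box, we obtain on the whole torus
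$$
\|\Psi f\|^2\ge(1-K\delta)\,\kappa^2\frac z{2d}\sum_{x\in V_*}|f_x|^2 . \tag{A1}
$$

**The weight.** Let $Z$ be a maximal $n$-separated set of points of the torus. Call $\zeta\in Z$ bad if a bad box has a vertex within distance $n$ of it. The dependency number $m$ is bounded independently of $\sigma$, so $p=O(\sigma^\infty)$.

Take $R=4n$ and $0<t\le\kappa$. Let $w$ be the convolution of $t\rho(j,\cdot)$ with a fixed smooth probability density, rescaled to be supported in the ball of radius $n$. Then $|w-t\rho(j,\cdot)|\le tn$. The gradient of $w$ is bounded by $t$, and its second derivatives by $Kt/n$.

For $x\notin V_*$, the function $w$ is constant on the unit ball around $x$. For $x\in V_*$, Taylor expansion and (3) give
$$
\sum_{i\ni x}|\Psi_{ix}|^2\sinh^2(w_i-w_x)\le(1+K\delta)\frac z{4d}t^2 ,
$$
since the atoms lie at $x+E/2$ and $|\Psi_{ix}|\le1+\sigma\beta$. Each row of $\Psi$ has two entries. Hence, by (A1),
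$$
\|\Psi^{\rm s}f\|^2\le(1+K\delta)\,t^2\frac z{2d}\sum_{x\in V_*}|f_x|^2\le(1+K\delta)\frac{t^2}{\kappa^2}\|\Psi f\|^2 .
$$
In the same way, $\|(\Psi^{\rm c}-\Psi)f\|\le K(t^2/\kappa)\|\Psi f\|\le K\sigma\|\Psi f\|$.

Choose $t=(1-K_1\delta)\kappa$ with $K_1$ large. Lemma 2 then applies with $\theta=1-\delta$, and gives
$$
|C_{ij}|\le\frac K\delta\, e^{-t\rho(j,i)} .
$$
Apply Lemma 3 with $\lambda=qt$ and $\lambda'=(1-\delta)qt$. Its hypothesis holds for small $\sigma$, because $e^{2\lambda R}$ is bounded, $\Sigma\le K(q\delta t)^{-d}$ and $p=O(\sigma^\infty)$. We conclude that
$$
\gamma_q\ge(1-K\delta)\kappa . \tag{A2}
$$

## Appendix B. Upper bound on the decay rate

Fix a small $\sigma$. Suppose that, for some $A$ and $t>0$,
$$
\mathbb E|C_{ij}|\le Ae^{-t|i-j|} \tag{B1}
$$
for all $i,j$ and all large $L$. We show that $t\le(1+K\delta)\kappa$. The proof combines the classical ground state transformation with a trial current, as in Thomson's principle. Trial currents also appear in variational formulas for Lyapunov exponents [13]. In the terms $O(\log L)$, $O(L^d)$ and $o(M)$ below, $\sigma$ is fixed and $L\to\infty$.

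**Averaging the signs.** Let $\mathcal F$ be the $\sigma$-field generated by all $|\xi_i|$ and $|\eta_i|$. Put
$$
\tilde\xi_i=\mathbb E[\xi_i|\mathcal F],\qquad\tilde\eta_i=\mathbb E[\eta_i|\mathcal F],\qquad b_i=\tilde\xi_i\tilde\eta_i .
$$
For bounded disorder, $\tilde\xi_i=\xi_i>0$. For Gaussian disorder, $\tilde\xi_i=|\xi_i|\tanh(|\xi_i|/\sigma^2)$. In both cases $b_i>0$ almost surely, and $\mathbb E|b_i-\xi_i\eta_i|=O(\sigma^\infty)$. Considering even and odd $k$ separately, we also have
$$
\mathbb E[(\xi_i\eta_i)^k|\mathcal F]\ge b_i^k\qquad(k\ge0).
$$

Write $\mathcal O=\mathcal D-B$, where $\mathcal D$ is diagonal and $B$ has the entry $\xi_i\eta_i$ on the bond $i$. Let $\tilde{\mathcal O}$ be obtained by replacing $\xi_i\eta_i$ with $b_i$.

Replacing every entry of $B$ by its modulus gives the overlap matrix of the coefficients $|\xi_i|,|\eta_i|$, which is almost surely positive definite. By the Perron–Frobenius theorem, the expansion $\mathcal O^{-1}=\sum_k(\mathcal D^{-1}B)^k\mathcal D^{-1}$ therefore converges absolutely as a sum over walks. Given $\mathcal F$, the matrix $\mathcal D$ is fixed and the bonds are independent. Averaging each walk gives
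$$
\mathbb E[\mathcal O^{-1}_{xy}|\mathcal F]\ge\tilde{\mathcal O}^{-1}_{xy}>0,\qquad\tilde{\mathcal O}^{-1}_{xx}\ge1/\mathcal O_{xx}. \tag{B2}
$$

**A trial function.** Let $\Delta=\nabla^\dagger\nabla$ and $\phi=(\Delta+\sigma)^{-1}\nabla^\dagger a$. Each $\phi_x$ is a linear combination of the $a_i$, and its squared coefficients sum to $[\Delta(\Delta+\sigma)^{-2}]_{xx}\le1/(4\sigma)$. Thus
$$
\mathbb P(|\sigma\phi_x|>\epsilon)\le2e^{-c\epsilon^2/\sigma}. \tag{B3}
$$
We have
$$
\Psi(1-\sigma\phi)=\sigma(a-\nabla\phi)-\sigma^2W\phi,\qquad a-\nabla\phi=\sigma(\nabla\nabla^\dagger+\sigma)^{-1}a .
$$
The lowest Bloch band of $\Delta$ has a single, quadratic zero, and the other bands are bounded away from zero. As $d\ge2$, at most $K(1+M\epsilon)$ eigenvalues of $\Delta$ lie below $\epsilon$. For $M\ge1/\sigma$ this gives
$$
\mathbb E\|a-\nabla\phi\|^2=2(N-M)+2\operatorname{Tr}\frac{\sigma^2}{(\Delta+\sigma)^2}\le(z-2+K\sigma)M .
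$$
By (B3) and the Cauchy–Schwarz inequality, $\mathbb E\|\sigma^2W\phi\|^2\le K\sigma^3M$.

Let $\chi$ be $1-\sigma\phi$ truncated to the interval $[1/2,3/2]$. The truncation, and the replacement of $\mathcal O$ by $\tilde{\mathcal O}$, each change the expected quadratic form by $O(\sigma^\infty)M$. Hence
$$
\mathbb E\langle\chi,\tilde{\mathcal O}\chi\rangle\le(1+K\delta)\,\kappa^2\frac z{2d}M . \tag{B4}
$$

**A planar source.** Take a non-zero reciprocal lattice vector $G$. Put $T=\pi L/|G|$ and
$$
\tau_x=\operatorname{dist}\big(x\cdot G/|G|,\,2T\mathbb Z\big),
$$
which is well defined on the torus. The slabs $S_0=\{\tau\le1\}$ and $S_1=\{\tau\ge T-1\}$ each contain $O(L^{d-1})$ vertices.

By (3), $\Delta\tau$ vanishes outside the slabs. It is non-positive on $S_0$, where $\tau$ is convex, and non-negative on $S_1$, where $\tau$ is concave. Put
$$
I=\sum_{x\in S_1}(\Delta\tau)_x=-\sum_{x\in S_0}(\Delta\tau)_x=O(L^{d-1}).
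$$
Using (3) again,
$$
TI\ge\langle\tau,\Delta\tau\rangle=\|\nabla\tau\|^2=\frac z{2d}M+O(L^{d-1}). \tag{B5}
$$

Define $u=\tilde{\mathcal O}^{-1}1_{S_0}>0$ and $g=\log(u/\chi)$. On $S_0$, (B2) gives $u_x\ge1/\mathcal O_{xx}$, so $\mathbb E g_x\ge-K$.

To bound $g$ on $S_1$ we use the dual orbitals on hexagons or squares. They satisfy
$$
\mathcal O^{-1}_{xy}=\langle v_x,\mathcal P_1v_y\rangle .
$$
Let $U$ be the maximum of $1+\|v_x\|$ over all $x$ and over all choices of signs of the coefficients. It is $\mathcal F$-measurable.

A real variable $\xi$ with bounded density obeys $\mathbb E|\alpha\xi+\alpha'|^{-1/2}\le\text{const}\cdot|\alpha|^{-1/2}$, uniformly in $\alpha'$. Apply this successively to the matched entries of the block defining $v_x$. It shows that $\mathbb E|\det|^{-1/2}<\infty$ for that block, also after any fixed change of signs. Cramer's rule and the Cauchy–Schwarz inequality then give $\mathbb E\|v_x\|^{1/4}<\infty$. Hence $\mathbb E U^{1/4}=O(L^d)$ and $\mathbb E\log U=O(\log L)$.

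For $x\in S_1$, (B2) now gives
$$
u_x\le U^2\sum_{y\in S_0}\ \sum_{i\in\operatorname{supp}v_x}\ \sum_{j\in\operatorname{supp}v_y}\mathbb E\big[|C_{ij}|\,\big|\,\mathcal F\big].
$$
All pairs in this sum satisfy $|i-j|\ge T-K$. By Jensen's inequality and (B1), $\mathbb Eg_x\le-tT+O(\log L)$ on $S_1$. Combining the bounds on the two slabs with (B5),
$$
-\mathbb E\langle\nabla\tau,\nabla g\rangle=-\mathbb E\langle\Delta\tau,g\rangle\ge I\big(tT-O(\log L)\big)\ge t\frac z{2d}M-o(M). \tag{B6}
$$

**The energy of the decay.** Put $\mu_i=b_i\chi_{i^+}\chi_{i^-}>0$. Since $\tilde{\mathcal O}u\ge0$, direct expansion gives
$$
0\le\sum_x\frac{\chi_x^2}{u_x}(\tilde{\mathcal O}u)_x=\langle\chi,\tilde{\mathcal O}\chi\rangle-\sum_i2\mu_i\big(\cosh(\nabla g)_i-1\big). \tag{B7}
$$
For real $J,s$ and $\mu>0$,
$$
Js-2\mu(\cosh s-1)\le\Phi(J,\mu):=\min\Big\{\frac{J^2}{4\mu},\ |J|\log\Big(1+\frac{|J|}\mu\Big)\Big\}.
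$$
The first bound follows from $2(\cosh s-1)\ge s^2$. The second holds because the maximum over $s$ is attained at $|s|=\operatorname{arsinh}(|J|/2\mu)\le\log(1+|J|/\mu)$.

By (B3) and the formula for $\tilde\xi_i$, we have $\mu_i\ge1-\delta$ outside an event of probability $O(\sigma^\infty)$. Moreover $\mathbb E\log^2(1+1/\mu_i)\le K$. This is because $\mu_i\ge b_i/4$, $\tilde\xi_i\ge|\xi_i|\tanh|\xi_i|$, and the density of $\xi_i$ on $[-1/2,1/2]$ is bounded uniformly in $\sigma$. Use the first bound in $\Phi$ on the typical event, and the second bound with Cauchy–Schwarz on its complement. For $|J|\le1$ this gives
$$
\mathbb E\,\Phi(J,\mu_i)\le(1+K\delta)\frac{J^2}4+O(\sigma^\infty).
$$

Now take $J_i=-2\kappa(\nabla\tau)_i$ and $s=(\nabla g)_i$. Sum over the bonds, use (B7), and take expectations:
$$
-2\kappa\,\mathbb E\langle\nabla\tau,\nabla g\rangle\le\mathbb E\langle\chi,\tilde{\mathcal O}\chi\rangle+(1+K\delta)\kappa^2\|\nabla\tau\|^2+O(\sigma^\infty)M .
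$$
Insert (B4)–(B6), divide by $zM/(2d)$ and let $L\to\infty$. The result is $2\kappa t\le2(1+K\delta)\kappa^2$. Therefore
$$
\gamma_1\le(1+K\delta)\kappa . \tag{B8}
$$

**Other moments.** For $q\ge1$, Jensen's inequality gives $\gamma_q\le\gamma_1$. For $0<q<1$, the inequality $(\mathbb E|C_{ij}|)^2\le\mathbb E|C_{ij}|^q\;\mathbb E|C_{ij}|^{2-q}$ gives
$$
q\gamma_q\le2\gamma_1-(2-q)\gamma_{2-q}.
$$
By (B8) and (A2), $\gamma_q\le(1+K\delta/q)\kappa$. Together with (A2), this proves Theorem 2. ∎
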